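# Empirical processes indexed by estimated functions, without tightness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Vaart and Wellner showed that an estimator $\eta_n$ may be replaced by its limit $\eta_0$ inside an empirical process, uniformly in a second index and with no entropy condition on $\eta$, if $\sqrt n(\eta_n-\eta_0)$ has a tight limit. We extend their theorem so that tightness is needed only around a stable estimator, which may converge arbitrarily slowly. Under an integrated Lipschitz condition that allows indicator functions, it suffices that one observation moves the stable estimator by $o(1/(\sqrt n\log n))$. This rate is optimal, including the logarithm, and we find the optimal rate for every Hölder exponent. The main tool is a Bernstein inequality for data-dependent functions that are stable only in an $L_1$ sense. We also prove the replacement property for Kendall's process without smoothness assumptions.

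## 1. The problem and previous results

Let $S=(X_1,\dots,X_n)$ be an i.i.d. sample from a law $P$ on $\mathcal X$, and let $\mathbb G_n=\sqrt n(\mathbb P_n-P)$. Let $S'$ be an independent copy of $S$. The process $\mathbb G_n$ is always computed from $S$, and $P$ integrates only the argument $x$ of a function. We write $d_H$ for Hamming distance on $\mathcal X^n$ and $\to_p$ for convergence in outer probability.

Consider measurable functions $f_{\theta,\eta}$, with $\theta$ in a set $\Theta$ and $\eta$ in a Banach space $H$. The problem studied in [VW] is to prove

$$\sup_\theta|\mathbb G_n(f_{\theta,\eta_n}-f_{\theta,\eta_0})|\to_p0,\tag{1}$$

typically for estimators that are consistent in the sense that

$$\sup_\theta P(f_{\theta,\eta_n}-f_{\theta,\eta_0})^2\to_p0.\tag{2}$$

Without sample splitting, there are three established approaches.

**Entropy.** One restricts the size of the set in which $\eta_n$ lies. See [VW, Theorems 2.1 and 2.2], and [CLV] for discontinuous functions.

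**Tightness.** The main result of [VW], Theorem 2.3, avoids entropy conditions on $\eta$. It requires a tight limit for $\sqrt n(\eta_n-\eta_0)$ and an integrated Lipschitz condition on $\eta\mapsto f_{\theta,\eta}$. This excludes estimators with nonparametric rates.

**Stability.** Chen, Syrgkanis and Austern [CSA] prove (1) for a single $\theta$. They require that resampling one observation changes $f_{\theta,\eta_n}$ by $o(n^{-1/2})$ in $L_2$. Ritzwoller and Syrgkanis [RS, Appendix D] treat growing finite families under higher-moment stability conditions. For $f_{\theta,\eta}=1\{\eta\le\theta\}$, moving $\eta$ by $\beta$ typically changes $f$ by $\sqrt\beta$ in $L_2$, so the $L_2$ condition asks for $\beta=o(1/n)$.

The optimal exponential bound for uniformly stable functions was obtained in 2026 by Nguyen-Cung and Nguyen [NN], improving [BKZ]. A matching lower bound is in [D]. Uniform stability is measured in the supremum norm, where two distinct indicators are at distance one.

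## 2. Results

### 2.1 The general theorem

A *rule* on a measurable set $E\subset\mathcal X^n$ is a jointly measurable function $(s,x)\mapsto g_s(x)$ on $E\times\mathcal X$. Call it **$\gamma$-stable** if there are rules $D^1,D^2,\dots$ such that, for all $k\ge1$ and $s,s'\in E$,

$$|g_{s'}-g_s|\le D^k_s\quad\text{if }d_H(s,s')\le k,\qquad\qquad PD^k_s\le k\gamma .$$

Only the mean of the envelope has to be small.

A family of measurable functions $g_{\theta,s}$, which may depend on $n$, is **admissible** if there exist

- measurable sets $E_n$ with $\Pr(S\in E_n)\to1$,
- functions $g^0_\theta$ not depending on $s$, and
- finite sets $\mathcal B_n$ of $\gamma_n$-stable rules on $E_n$, bounded by a constant independent of $n$,

such that (a) and (b) below hold.

**(a)** There is a sequence $w_n=o(n^{-1/2})$ such that, for each $\theta$, some $b^-,b^+\in\mathcal B_n$ satisfy

$$b^-_s\le g_{\theta,s}-g^0_\theta\le b^+_s,\qquad P(b^+_s-b^-_s)\le w_n\qquad(s\in E_n).$$

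**(b)** Put $\varepsilon_n=\sqrt n\gamma_n+n^{-1/2}$ and $L_n=\log(e|\mathcal B_n|)$. Either $\varepsilon_nL_n^{3/2}\to0$, or else $\varepsilon_nL_n\to0$ and $J_n(\delta_n)\to0$ for every $\delta_n\to0$. Here

$$J_n(\delta)=\int_0^\delta\sqrt{1+\log N(u,\mathcal B_n,\rho_n)}\,du,\qquad \rho_n(b,c)=\sup_{s\in E_n}\|b_s-c_s\|_{P,2},$$

and $N$ denotes the covering number by closed balls.

The brackets in (a) move with the sample, so their number reflects only the index $\theta$. Every family that does not depend on $s$ is admissible, with $\mathcal B_n=\{0\}$.

In Theorems 1 and 2 we assume that

$$\eta_n=\xi_n+r_nZ_n.\tag{3}$$

Here $\xi_n=\xi_n(S)$, the $r_n\ge0$ are constants, and $Z_n$ converges in distribution to a tight element with values in a $\sigma$-compact set $H_0\subset H$. Put $\xi_n'=\xi_n(S')$. Let $F_n(\theta,\xi,h,\delta)$ be a measurable envelope of

$$\{f_{\theta,\xi+r_nh'}-f_{\theta,\xi+r_nh}:\ \|h'-h\|<\delta\}.$$

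**Theorem 1.** *Suppose that, for all $h\in H_0$, $\delta>0$, compact $K\subset H_0$ and $\delta_n\to0$:*

1. $\sup_\theta|\mathbb G_n(f_{\theta,\xi'_n+r_nh}-f_{\theta,\eta_0})|\to_p0$;
2. $\sup_\theta|\mathbb G_nF_n(\theta,\xi_n',h,\delta)|\to_p0$;
3. $\sup_\theta\sup_{h'\in K}\sqrt n\,PF_n(\theta,\xi_n,h',\delta_n)\to_p0$;
4. *the families $f_{\theta,\xi_n(s)+r_nh}$ and $F_n(\theta,\xi_n(s),h,\delta)$ are admissible.*

*Then (1) holds.*

For $\xi_n\equiv\eta_0$ and $r_n=n^{-1/2}$, condition 4 is automatic and Theorem 1 is exactly Theorem 2.3 of [VW]. In general, conditions 1 and 2 still concern classes indexed by $\theta$ alone and independent of the data. If $r_n=0$, one may take $F_n=0$, and no tightness or rate of convergence is required.

### 2.2 An explicit form with the optimal rate

Let $d$ be a semimetric on $\Theta$. Give $\Theta\times H$ the semimetric $\max\{d(\theta,\theta'),\|\eta-\eta'\|\}$, with closed balls $B(z,u)$. Put

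$$O_{z,u}(x)=\sup_{z'\in B(z,u)}f_{z'}(x)-\inf_{z'\in B(z,u)}f_{z'}(x).$$

Fix constants $C,v>0$ and $\alpha\in(0,1]$, and consider the following assumptions.

**(H1)** $|f_{\theta,\eta}|\le1$, and $N(u,\Theta,d)\le Cu^{-v}$ for $0<u\le1$.

**(H2)** There are measurable sets $E_n$ with $\Pr(S\in E_n)\to1$ such that
$$\|\xi_n(s)-\xi_n(s')\|\le\beta_n\,d_H(s,s')\qquad(s,s'\in E_n).$$

**(H3)** $PO_{z,u}\le Cu^\alpha$ for all $u>0$ and $z\in\Theta\times H_n$, where
$$H_n=\{\eta_0\}\cup\{\xi_n(s)+r_nh:\ s\in E_n,\ h\in H_0\cup\{0\}\}.$$
At these points the supremum and infimum defining $O$ are jointly measurable in $(s,u,x)$.

Condition (H3) is a standard continuity condition for nonsmooth criteria; compare [CLV], where it is combined with an entropy condition on $\eta$.

**Theorem 2.** *Assume (3), (H1)–(H3), and*

$$r_n=O(n^{-1/(2\alpha)}),\qquad \beta_n\log n=o(n^{-1/(2\alpha)}).\tag{4}$$

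*Then (2) implies (1).*

**Theorem 3 (optimality).** *For every $\alpha\in(0,1]$ and $c>0$ there is an example with $f_{\theta,\eta}(x)=1\{\eta(x)\le\theta\}$, $\Theta=[0,1]$, $r_n=0$ and $E_n=\mathcal X^n$ in which (H1)–(H3) and (2) hold and, for large $n$,*

$$\beta_n\log n\le c\,n^{-1/(2\alpha)},\qquad\|\eta_n-\eta_0\|\le c\,n^{-1/(2\alpha)},$$

*but the supremum in (1) exceeds a positive constant with probability tending to one.*

For $\alpha=1$, the threshold is therefore $\beta_n=o(1/(\sqrt n\log n))$. If $\beta_n=O(1/n)$ and $r_n=0$, every exponent $\alpha>1/2$ is allowed.

**Example (regression residuals).** Let $X=(W,Y)$, where $W\in\mathbb R^p$ has a density, $|Y|\le1$, and the conditional densities of $Y$ given $W$ are uniformly bounded. The regression function $\eta_0$ need only be measurable. Let $\eta_n=\xi_n$ be the $k_n$-nearest-neighbour average, with ties broken by index, and let $f_{\theta,\eta}(w,y)=1\{y-\eta(w)\le\theta\}$ for $\theta\in[-2,2]$.

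In the supremum norm, (H2) holds with $\beta_n=2/k_n$. Since $O_{z,u}\le1\{|y-\eta(w)-\theta|\le2u\}$, (H3) holds with $\alpha=1$. If $k_n\to\infty$ and $k_n/n\to0$, Stone's theorem [S] gives $P|\eta_n-\eta_0|\to_p0$, and hence (2). So (1) holds in every dimension whenever $\sqrt n\log n\ll k_n\ll n$. Theorem 2.3 of [VW] does not apply, because $\eta_n$ fluctuates on the scale $k_n^{-1/2}\gg n^{-1/2}$.

### 2.3 The inequality behind the theorems

**Theorem 4.** *If $g$ is a $\gamma$-stable rule on $E$ and $|g|\le1$, then for all $\sigma,y>0$,*

$$\Pr\Big(S\in E,\ \ Pg_S^2\le\sigma^2,\ \ |\mathbb G_ng_S|>2\sigma\sqrt y+\frac{(4+40n\gamma)y}{\sqrt n}\Big)\le4e^{-y}.$$

Uniform stability is the case $E=\mathcal X^n$, $D^k\equiv k\gamma$. Thus Theorem 4 contains the generalization bound of [NN], up to constants, and extends it from the supremum norm to $L_1$ envelopes. Its hypothesis is not comparable with that of [CSA], who average over the replaced observation.

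### 2.4 Kendall's process

This is the main example of [VW]. Let $P$ be a law on $\mathbb R^p$ with continuous marginals and distribution function $\eta_0$. Put $K(\theta)=P(\eta_0\le\theta)$ and $f_{\theta,\eta}=1\{\eta\le\theta\}$. Write $y<x$ for strict inequality in every coordinate, and let $\nu(x)=\#\{i:X_i<x\}$.

In [VW, Corollary 5.1], (1) is proved on $[a,b]\subset(0,1)$. The assumptions are a continuous density for $K$ and weakly continuous conditional laws of $X$ given $\eta_0(X)$. The result of [BGGR] on $[0,1]$ also needs a growth condition on the density. For (1), these conditions can be removed by a separate argument.

**Theorem 5.** *Suppose only that $K$ is continuous on $\mathbb R$, and let $\Theta=[0,1]$. Then (1) holds for $\eta_n=\nu/n$. For the ordinary empirical distribution function $\eta_n$, (1) holds if and only if*

$$\max_k\#\{i:\nu(X_i)=k\}=o_p(\sqrt n).$$

The last condition says that the largest jump of Kendall's process tends to zero, which is necessary for any continuous limit. Theorem 5 concerns (1) only. A limit law for the drift $\sqrt nP(f_{\theta,\eta_n}-f_{\theta,\eta_0})$ still needs further assumptions.

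## 3. Proof of Theorem 4

We interpret an exponential moment as an expected number of fixed points. This idea is used in [NN] on the discrete cube, together with a second-moment bound. Here we use rejection sampling and compare fixed points through their *rejected* proposals. This is why only the $P$-mean of the envelope enters.

Let $0<\lambda\le\lambda_0:=1/(4+40n\gamma)$. For $s\in E$ put $a_s=e^{\lambda(g_s-1)}$ and $p_s=Pa_s$. Then $1/2\le a_s\le1$, and

$$a_{s'}\le a_s+\lambda D^k_s\qquad\text{if }s,s'\in E,\ d_H(s,s')\le k.\tag{5}$$

Let $(Y_{ij},U_{ij})$, for $i\le n$ and $j\ge1$, be i.i.d. with law $P\otimes\mathrm{Unif}[0,1]$. Say that $s$ *accepts* the entry $(i,j)$ if $U_{ij}\le a_s(Y_{ij})$, and *rejects* it otherwise.

For $\tau\in\mathbb N^n$ put $s(\tau)=(Y_{i\tau_i})_{i\le n}$. Call $\tau$ a *fixed point* if $s(\tau)\in E$ and, in every row $i$, the first entry accepted by $s(\tau)$ is $(i,\tau_i)$. Define

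$$N_m(s,\tau)=\#\{i:\ U_{ij}\le a_s(Y_{ij})+\lambda D_s^{2m}(Y_{ij})\text{ for some }j<\tau_i\}.$$

Call a fixed point *good* if $N_m(s(\tau),\tau)<m$ for all $m\ge1$.

**Step 1: there is at most one good fixed point.** Suppose fixed points $\tau,\tau'$ differ in $k\ge1$ coordinates, and put $m=\lceil k/2\rceil$. Then $d_H(s(\tau),s(\tau'))\le2m$. Exchanging them if necessary, we have $\tau'_i<\tau_i$ in at least $m$ rows. In each such row $s(\tau')$ accepts $(i,\tau_i')$. By (5), the row is counted in $N_m(s(\tau),\tau)$. Hence $\tau$ is not good.

**Step 2: the expected number of good fixed points.** For nonrandom $s\in E$ and $\tau$, let $Q_\tau(s)$ be the probability that $s$ rejects all entries with $j<\tau_i$ and that $N_m(s,\tau)<m$ for all $m$. These entries are independent of the entries $(i,\tau_i)$. Therefore

$$\Pr(\tau\text{ is a good fixed point})=\mathrm E\Big[1_E(S)\,Q_\tau(S)\prod_{i=1}^na_S(X_i)\Big].$$

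Put $\pi(s)=\sum_\tau Q_\tau(s)p_s^n$. Summing over $\tau$ and using Step 1 gives

$$\mathrm E\Big[1_E(S)\,\pi(S)\prod_{i=1}^n\frac{a_S(X_i)}{p_S}\Big]\le1.\tag{6}$$

**Step 3: $\pi(s)\ge1/2$.** Fix $s\in E$, and let $T_i$ be the index of the first entry of row $i$ accepted by $s$. Then $\pi(s)=\Pr(N_m(s,T)<m\text{ for all }m)$. The rows are independent, and each is counted in $N_m(s,T)$ with probability at most

$$\sum_{j\ge1}(1-p_s)^{j-1}\lambda PD_s^{2m}\le4\lambda\gamma m .$$

Since $n\lambda\gamma\le1/40$,

$$1-\pi(s)\le\sum_{m\ge1}\binom nm(4\lambda\gamma m)^m\le\sum_{m\ge1}(e/10)^m<\tfrac12 .$$

**Step 4: the tail bound.** We have $\log Pe^{\lambda g_s}\le\lambda Pg_s+\lambda^2Pg_s^2$. Thus (6) and Step 3 give

$$\mathrm E\big[1_E(S)\exp(\lambda\sqrt n\,\mathbb G_ng_S-n\lambda^2Pg_S^2)\big]\le2 .$$

By Markov's inequality,

$$\Pr\Big(S\in E,\ Pg_S^2\le\sigma^2,\ \mathbb G_ng_S>\lambda\sqrt n\sigma^2+\frac y{\lambda\sqrt n}\Big)\le2e^{-y}.$$

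Take $\lambda=\min\{\lambda_0,\sqrt y/(\sigma\sqrt n)\}$, and repeat the argument for $-g$. ∎

## 4. Proof of Theorem 1

We use the elementary bound

$$|f|\le F\quad\Longrightarrow\quad|\mathbb G_nf|\le|\mathbb G_nF|+2\sqrt nPF.\tag{7}$$

We also use concentration for Hamming distance [T, Proposition 2.1.1]: measurable sets $A,A'\subset\mathcal X^n$ at distance at least $k$ satisfy

$$P^n(A)P^n(A')\le e^{-k^2/n}.\tag{8}$$

**Proposition 6 (decoupling).** *Every admissible family satisfies*
$$\sup_\theta|\mathbb G_n(g_{\theta,S}-g_{\theta,S'})|\to_p0 .$$

*Proof.* Drop the subscript $n$ and rescale so that $|b|\le1/4$ for all $b\in\mathcal B$. Take $n$ so large that $P^n(E)\ge1/2$ and $\varepsilon\le1$. We work on the event $S,S'\in E$. Put

$$\ell=L+\log(1/\varepsilon),\qquad\sigma^2=\varepsilon\sqrt\ell .$$

Both alternatives in (b) give $\varepsilon L\to0$ and $\sigma\to0$. Both also give $J(\sigma)\to0$. This is immediate under the second. Under the first,

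$$J(\sigma)^2\le\sigma^2L\le\varepsilon L^{3/2}+(\varepsilon L^{3/2})^{2/3}\varepsilon^{1/3}\sqrt{\log(1/\varepsilon)}\to0 .$$

**Step 1: $b_S$ and $b_{S'}$ are close in $L_2(P)$.** Let $k=\lceil\sqrt{n\ell}\,\rceil$, so that $k\gamma\le2\sigma^2$. Fix $b\in\mathcal B$, with envelope $D^k$. Let $m_b(x)$ be the smallest median of $b_S(x)$ given $S\in E$; it is measurable by Fubini's theorem.

For each $x$, the set $\{s\in E:b_s(x)\le m_b(x)\}$ has probability at least $1/4$. It is at distance greater than $k$ from

$$\{s\in E:\ b_s(x)-D_s^k(x)>m_b(x)\}.$$

By (8), the latter set has probability at most $4e^{-\ell}\le4\varepsilon/|\mathcal B|$. The same holds for deviations below the median. Hence the quantities $W_b(s)=P\{|b_s-m_b|>D^k_s\}$ satisfy

$$\mathrm E\Big[1_E(S)\sum_bW_b(S)\Big]\le8\varepsilon.$$

Since $P|b_s-m_b|\le k\gamma+W_b(s)$ and $\varepsilon\le\sigma^2$, we obtain

$$\max_b\|b_S-b_{S'}\|_{P,2}=O_p(\sigma).\tag{9}$$

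**Step 2: chaining.** Condition on $S'=s'\in E$ and put $v^b_s=b_s-b_{s'}$. The rules $v^b$ and $v^b-v^c$ are $2\gamma$-stable and bounded by $1$. Also $\|v^b_s-v_s^c\|_{P,2}\le2\rho(b,c)$.

For $l\ge0$ choose $T_l\subset\mathcal B$ with $|T_l|\le2^{2^l}$ minimizing $e_l=\max_b\rho(b,T_l)$. Let $\pi_l$ be a nearest-point map onto $T_l$. Let $l_1$ be the first $l$ with $2^{2^l}\ge|\mathcal B|$, and take $T_{l_1}=\mathcal B$ and $\pi_{l_1}$ the identity. Let $l_0\le l_1$ be the first $l$ with $e_l\le\sigma$. Then

$$v^b=v^{\pi_{l_0}b}+\sum_{l_0\le l<l_1}\big(v^{\pi_{l+1}b}-v^{\pi_lb}\big).$$

At level $l$ there are at most $2^{3\cdot2^l}$ increments, each of $L_2(P)$-norm at most $4e_l$. Apply Theorem 4 to them with $y=M2^l$. Apply it to the first terms with $y=M2^{l_0}$ and norm bound $M\sigma$. The total exceptional probability is at most $8\sum_{l\ge0}2^{3\cdot2^l}e^{-M2^l}$, which tends to zero as $M\to\infty$, uniformly in $n$ and $s'$. With (9) and $2^{l_1}=O(L)$, this gives

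$$\max_b|\mathbb G_n(b_S-b_{S'})|=O_p\Big(\sigma2^{l_0/2}+\sum_{l_0\le l<l_1}e_l2^{l/2}+\varepsilon L\Big).$$

If $u<e_l$, then $N(u,\mathcal B,\rho)>2^{2^l}$. Therefore

$$\sum_{l\ge l_0}e_l2^{l/2}=\int_0^\sigma\sum_{l\ge l_0:\,e_l>u}2^{l/2}\,du=O(J(\sigma)).$$

Similarly $\sigma2^{l_0/2}=O(J(\sigma))$, because either $l_0=0$ or $e_{l_0-1}>\sigma$. Thus $\max_b|\mathbb G_n(b_S-b_{S'})|\to_p0$.

**Step 3: the brackets.** There are at most $|\mathcal B|^2$ widths $\Delta=b^+-b^-$ in (a). Each is $2\gamma$-stable and has $P\Delta_s^2\le w$. Theorem 4 and a union bound give

$$\max_\Delta|\mathbb G_n\Delta_S|=O_p(\sqrt{wL}+\varepsilon L)=o_p(1),$$

since $wL\le\sqrt n\,w\,\varepsilon L$. The same bound holds for $\Delta_{S'}$, because given $S'$ it is a $0$-stable rule. Finally, $0\le g_{\theta,s}-g^0_\theta-b^-_s\le\Delta_s$. Apply (7) at $s=S$ and at $s=S'$, and use Step 2. ∎

*Proof of Theorem 1.* By condition 4 and Proposition 6, conditions 1 and 2 hold with $\xi_n$ in place of $\xi_n'$. We finish with the covering argument of [VW].

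Fix $t>0$. Choose a compact $K\subset H_0$ that contains the limit of $Z_n$ with probability greater than $1-t$. Put

$$R_n(\delta)=\sup_\theta\sup_{h\in K}\sqrt nPF_n(\theta,\xi_n,h,\delta).$$

By condition 3 and a subsequence argument, some $\delta>0$ satisfies $\limsup_n\Pr^*(R_n(\delta)>t)<t$.

Cover $K$ by finitely many open balls of radius $\delta$, with centres $h_i\in K$. By the portmanteau theorem, for large $n$ the element $Z_n$ lies in their union with inner probability at least $1-t$. On that event, (7) bounds the left side of (1) by

$$\max_i\sup_\theta|\mathbb G_n(f_{\theta,\xi_n+r_nh_i}-f_{\theta,\eta_0})|+\max_i\sup_\theta|\mathbb G_nF_n(\theta,\xi_n,h_i,\delta)|+2R_n(\delta).$$

The first two terms are $o_p(1)$, and $t$ is arbitrary. ∎

## 5. Proof of Theorem 2

Call a family $\phi_z$, $z\in\Theta\times H$, *regular* if there are uniformly bounded functions $\phi^-_{z,u}\le\phi_z\le\phi^+_{z,u}$, $u\ge0$, measurable as in (H3), such that

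$$\phi^-_{z,u+t}\le\phi^-_{z',u}\le\phi^+_{z',u}\le\phi^+_{z,u+t}\qquad(z'\in B(z,t)),\tag{10}$$

$$P(\phi^+_{z,u}-\phi^-_{z,u})\le C'u^\alpha\qquad(z\in\Theta\times H_n,\ u>0).$$

The family may depend on $n$, but the constants may not. By (H3), $f$ is regular.

**Lemma 7.** *Under the assumptions of Theorem 2, if $\phi$ is regular and $h\in H_0$, then $\phi_{\theta,\xi_n(s)+r_nh}$ is admissible.*

*Proof.* Put $a=(\beta_n+n^{-1/\alpha})\log n$. By (4), $\sqrt n\,a^\alpha\to0$. Write $\Omega_{z,u}=\phi^+_{z,u}-\phi^-_{z,u}$, and average over the radius:

$$\bar\phi_z^\pm=\frac1a\int_a^{2a}\phi^\pm_{z,u}\,du .$$

We claim that, for $z'\in B(z,t)$,

$$|\bar\phi^\pm_{z'}-\bar\phi^\pm_z|\le\begin{cases}(t/a)\,\Omega_{z,3a},&t\le a,\\ \Omega_{z,3t},&t>a.\end{cases}\tag{11}$$

If $t\le a$, then by (10) $\bar\phi^\pm_{z'}$ lies between the averages of $\phi^\pm_{z,u}$ over $[a-t,2a-t]$ and over $[a+t,2a+t]$. Each of these differs from $\bar\phi^\pm_z$ by at most $(t/a)\Omega_{z,3a}$. If $t>a$, both functions on the left of (11) lie between $\phi^-_{z,3t}$ and $\phi^+_{z,3t}$. This proves the claim.

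For $z\in\Theta\times H_n$, the right side of (11) has $P$-mean at most

$$3C'\min\{ta^{\alpha-1},\,t^\alpha\}.\tag{12}$$

Take a minimal $a$-net $\{\theta_j\}$ of $\Theta$. Let $\mathcal B_n$ consist of the rules $s\mapsto\bar\phi^\pm_{\theta_j,\xi_n(s)+r_nh}$. By (10), these rules satisfy (a) with $g^0_\theta=0$ and $w_n=C'(2a)^\alpha=o(n^{-1/2})$.

By (H2) and (12) with $t=k\beta_n$, they are $\gamma_n$-stable with

$$\gamma_n=3C'\beta_na^{\alpha-1}\le3C'a^\alpha/\log n .$$

By (H1), $L_n=O(\log n)$, so $\varepsilon_nL_n\to0$. Finally, (12) and boundedness show that rules of the same sign at $\theta_i$ and $\theta_j$ have $\rho_n$-distance $O(d(\theta_i,\theta_j)^{\alpha/2})$. So $N(u,\mathcal B_n,\rho_n)$ is bounded by a polynomial in $1/u$, uniformly in $n$. The second alternative in (b) follows. ∎

We now verify the conditions of Theorem 1. Put $c=\delta r_n$ and

$$\Phi_z=\frac1c\int_c^{2c}O_{z,t}\,dt,$$

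with $\Phi=0$ if $c=0$. Then $F_n(\theta,\xi,h,\delta)=\Phi_{\theta,\xi+r_nh}$ is an envelope of the required class.

*Condition 3.* On $E_n$ we have $PF_n\le C(2\delta r_n)^\alpha$. The condition follows from (4).

*Condition 4.* By Lemma 7 it suffices to show that $\Phi$ is regular, and we may assume $c>0$. Set $O_{z,t}=0$ for $t<0$ and

$$\Phi^\pm_{z,u}=\frac1c\int_c^{2c}O_{z,t\pm u}\,dt.$$

Inclusion of balls gives (10). The width $\Phi^+_{z,u}-\Phi^-_{z,u}$ is at most $(2u/c)O_{z,3c}$ if $u\le c$, and at most $O_{z,3u}$ otherwise. Its mean is therefore at most $6Cu^\alpha$.

*Conditions 1 and 2.* Given $S'\in E_n$, the two classes are nonrandom and uniformly bounded. By regularity and (H1), their $L_2(P)$-bracketing numbers at scale $u$ are bounded by a polynomial in $1/u$, uniformly in $n$ and $S'$.

Their $L_2(P)$-radii tend to zero in probability. For the envelopes this follows from the bound on $PF_n$. For the class in condition 1, (H3) gives, on $E_n$,

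$$\sup_\theta P|f_{\theta,\xi_n+r_nh}-f_{\theta,\eta_n}|\le Cr_n^\alpha(\|h\|+\|Z_n\|)^\alpha\to_p0 .$$

Now use (2) and the fact that $S'$ has the law of $S$.

By the bracketing maximal inequality [V, Lemma 19.34], such classes with radius less than a fixed $t<1/2$ have $\mathrm E^*\sup|\mathbb G_n|=O(t\sqrt{\log(1/t)})$ for large $n$. Letting $t\downarrow0$ gives conditions 1 and 2. Conditioning causes no measurability problem: by (7), the suprema are controlled, up to $o(1)$, by maxima over finitely many measurable brackets. ∎

## 6. Proof of Theorem 3

The estimator overfits a rare feature through a Lipschitz ramp, a device used for lower bounds in [D]. We run it in about $\sqrt n$ separate cells, so that the supremum over $\theta$ finds a cell where it succeeds.

**The model.** Put $\kappa=2^{-1/\alpha}$ and $V=(1-\kappa)\sum_{i\ge1}B_i\kappa^{i-1}$, where the $B_i$ are independent fair bits. For each $p$, the law $\mu$ of $V$ gives mass $q=2^{-p}$ to each of $2^p$ disjoint intervals $I_j=(t_j-\Delta,t_j]$, where $\Delta=\kappa^p=q^{1/\alpha}$. It follows that $\mu(I)\le6|I|^\alpha$ for every interval $I$.

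Let $W=(W_r)_{r\ge1}$ be another sequence of independent fair bits, independent of $V$. Take $X=(V,W)$ and $\eta_0(v,w)=v$. Let $H$ be the space of bounded measurable functions with the supremum norm.

**The estimator.** Fix $c_0>0$ with $11c_0^{1/\alpha}\le c$. For large $n$, choose $p$ so that $c_0/2<q\sqrt n\le c_0$, and put

$$\ell=\lfloor(\log n)/10\rfloor,\qquad M=\lceil e^{nq/10}\rceil .$$

Let $\tau(m)$ be the least integer with $\Pr(\mathrm{Bin}(m,\frac12)>\tau(m))\le1/M$. Then $\tau(m)\le\tau(m+1)\le\tau(m)+1$. Put

$$m_j=\#\{i:V_i\in I_j\},\qquad R_{jr}=\sum_{i:V_i\in I_j}W_{ir}.$$

For $v\in I_j$ define

$$\eta_n(v,w)=v+\frac\Delta\ell\,\max_{r\le M}\ w_r\min\big\{\ell,\,(R_{jr}-\tau(m_j))_+\big\}.$$

Elsewhere put $\eta_n(v,w)=v$.

**The hypotheses.** Replacing one observation changes each $R_{jr}-\tau(m_j)$ by at most $1$. So (H2) holds with $\beta_n=\Delta/\ell$. Also $0\le\eta_n-\eta_0\le\Delta$. This gives (2) and the two rate bounds in the theorem. Condition (H1) is clear.

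For (H3), it suffices to show $P(\eta_n\in I)\le18|I|^\alpha$ for all intervals $I$ and all samples. For fixed $w$, the map $v\mapsto\eta_n(v,w)$ translates each $I_j$ by an amount in $[0,\Delta]$. If $|I|\le\Delta$, the preimage of $I$ meets at most three cells, each in an interval of length at most $|I|$. If $|I|>\Delta$, the preimage lies in an interval of length $2|I|$. The bound follows in both cases.

**Failure of (1).** By Chernoff's bound, with probability tending to one all $m_j$ lie in $[0.9nq,1.1nq]$. Condition on values of $V_1,\dots,V_n$ for which this holds. The $R_{jr}$ are then independent, with laws $\mathrm{Bin}(m_j,\frac12)$.

Fix $j$ and write $m=m_j$ and $\tau=\tau(m)$. For large $n$ we have $0.08<(\log M)/m<0.12$. The large deviation rate of a fair coin is less than $0.03$ at $0.6$ and greater than $0.3$ at $0.9$. Hence $0.6m\le\tau\le0.9m$ for large $n$.

Let $b(k)=\binom mk2^{-m}$. The ratio $b(k+1)/b(k)=(m-k)/(k+1)$ is at most $2/3$ for $k\ge\tau$. Since $\ell=o(m)$, it is at least $1/10$ for $k\le\tau+\ell$. Minimality of $\tau$ gives $\sum_{k\ge\tau}b(k)>1/M$. Therefore

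$$b(\tau)\ge\frac1{3M},\qquad b(\tau+\ell)\ge\frac{10^{-\ell}}{3M}.$$

Call cell $j$ *marked* if $R_{jr}=\tau+\ell$ for one $r\le M$ and $R_{jr'}\le\tau$ for all other $r'\le M$. This has probability at least

$$M\cdot\frac{10^{-\ell}}{3M}\,(1-1/M)^{M-1}\ge n^{-1/4}/9 .$$

There are at least $\sqrt n/c_0$ cells, and they are marked independently. So with probability tending to one some cell $j$ is marked, say by $r$. On that cell $\eta_n=v+\Delta w_r$, and consequently

$$f_{t_j,\eta_n}-f_{t_j,\eta_0}=-1\{v\in I_j,\ w_r=1\}.$$

It follows that

$$|\mathbb G_n(f_{t_j,\eta_n}-f_{t_j,\eta_0})|\ge\frac{0.6\cdot0.9\,nq-nq/2}{\sqrt n}\ge\frac{c_0}{50}.\qquad∎$$

## 7. Proof of Theorem 5

By the marginal probability transforms, we may assume that $P$ is a law on $(0,1)^p$ with uniform marginals. The next lemma is a fixed-sample version of the stopping-set arguments known for Poisson processes [Z].

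**Lemma 8.** *Let $\psi(x,k)$ be measurable, integer-valued, and nondecreasing in $k$ and in each coordinate of $x$. Put $C_l=\{x:\psi(x,\nu(x))\le l\}$. On the same probability space there is a process $\mathbb U_n$, distributed as the uniform empirical process, such that almost surely*

$$\sup_{l\in\mathbb Z}|\mathbb G_n1_{C_l}-\mathbb U_n(P(C_l))|\le n^{-1/2}.$$

*Proof.* Select the observations one at a time. Having selected $Y_1,\dots,Y_r$, put

$$\kappa_r(x)=x_1+\psi\big(x,\#\{j\le r:Y_j<x\}\big).$$

Let $Y_{r+1}$ minimize $\kappa_r$ among the unselected observations, and put $T_{r+1}=\kappa_r(Y_{r+1})$. The law of $\kappa_r$ under $P$ has no atoms, because its fractional part is $x_1$.

If $y<x$, then $\kappa_r(y)<\kappa_r(x)$. Moreover $\kappa_{r+1}\ge\kappa_r$, and the two differ only at points $x>Y_{r+1}$. Hence

$$\{\kappa_{r+1}\le t\}=\{\kappa_r\le t\}\qquad(t\le T_{r+1}).\tag{13}$$

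Put $R_0=(0,1)^p$ and $R_r=\{\kappa_r>T_r\}$. We claim that, given the first $r$ selections, the remaining observations are i.i.d. with law $P(\cdot\mid R_r)$. Suppose this holds for $r$. Then almost surely the next minimizer is unique and $T_{r+1}>T_r$. Given that minimizer, the other observations are i.i.d. from $P$ conditioned on $\{\kappa_r>T_{r+1}\}$. By (13) this set is $R_{r+1}$, which proves the claim.

The same argument shows that, given the first $r$ selections, $P(R_{r+1})/P(R_r)$ is distributed as the maximum of $n-r$ independent uniform variables. So the numbers $U_r=1-P(R_r)$, $1\le r\le n$, are distributed as uniform order statistics. Let $\mathbb U_n$ be their empirical process.

By (13), $\kappa_n(Y_r)=T_r$ and $U_r=P(\kappa_n\le T_r)$. The $U_r$ are almost surely distinct. Hence, for every $t$, the counts $\#\{r:T_r\le t\}$ and $\#\{r:U_r\le P(\kappa_n\le t)\}$ differ by at most one. Finally, $C_l=\{\kappa_n\le l+1\}$. ∎

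Put $A_\theta=\{\nu\le n\theta\}$ and $B_\theta=\{\eta_0\le\theta\}$. The Glivenko–Cantelli theorem and continuity of $K$ give

$$\sup_\theta P(A_\theta\triangle B_\theta)\to_p0.\tag{14}$$

**Convergence for fixed $\theta$.** Apply Lemma 8 with

$$\psi(x,k)=1\{k>n\theta\}+1\{k>n\theta\text{ or }\eta_0(x)>\theta\}.$$

Then $C_0=A_\theta\cap B_\theta$ and $C_1=A_\theta$. By (14) and asymptotic equicontinuity of the uniform empirical process,

$$\mathbb G_n(1_{A_\theta}-1_{A_\theta\cap B_\theta})\to_p0 .$$

Replacing the first summand of $\psi$ by $1\{\eta_0(x)>\theta\}$ gives the same conclusion for $1_{B_\theta}-1_{A_\theta\cap B_\theta}$. Thus $\mathbb G_n(1_{A_\theta}-1_{B_\theta})\to_p0$.

**Uniformity.** Lemma 8 with $\psi(x,k)=k$, together with (14), gives

$$\sup_\theta|\mathbb G_n1_{A_\theta}-\mathbb U_n(K(\theta))|\to_p0 .$$

Since $K$ is continuous, $\theta\mapsto\mathbb G_n1_{A_\theta}$ is asymptotically equicontinuous on $[0,1]$. So is $\theta\mapsto\mathbb G_n1_{B_\theta}$, the ordinary empirical process of the variables $\eta_0(X_i)$. Pointwise convergence of the difference is therefore uniform. This proves (1) for $\nu/n$.

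**The ordinary empirical distribution function.** Almost surely, this function $\eta_n$ equals $\nu/n$ at $P$-almost every point, and equals $(\nu+1)/n$ at the observations. Hence

$$\mathbb G_n\big(1\{\eta_n\le\theta\}-1_{A_\theta}\big)=-n^{-1/2}\,\#\{i:\nu(X_i)=\lfloor n\theta\rfloor\}.$$

Taking the supremum over $\theta$ proves the stated equivalence. ∎

## References

[BGGR] P. Barbe, C. Genest, K. Ghoudi and B. Rémillard. On Kendall's process. *J. Multivariate Anal.* 58 (1996).

[BKZ] O. Bousquet, Y. Klochkov and N. Zhivotovskiy. Sharper bounds for uniformly stable algorithms. *COLT* (2020).

[CLV] X. Chen, O. Linton and I. Van Keilegom. Estimation of semiparametric models when the criterion function is not smooth. *Econometrica* 71 (2003).

[CSA] Q. Chen, V. Syrgkanis and M. Austern. Debiased machine learning without sample-splitting for stable estimators. arXiv:2206.01825.

[D] P. Dewasurendra. The sharp tail of uniform stability. arXiv:2608.24098.

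[NN] T. Nguyen-Cung and B. T. Nguyen. Logarithmic-free moment and generalization bounds for uniformly stable algorithms. arXiv:2608.09870. See also their Algorithmic stability I: Concentration in Hilbert space, arXiv:2611.39677.

[RS] D. M. Ritzwoller and V. Syrgkanis. Order-explicit linearization of high-dimensional U-statistics. arXiv:2405.07860.

[S] C. J. Stone. Consistent nonparametric regression. *Ann. Statist.* 5 (1977).

[T] M. Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. *Publ. Math. IHÉS* 81 (1995).

[V] A. W. van der Vaart. *Asymptotic Statistics*. Cambridge University Press, 1998.

[VW] A. W. van der Vaart and J. A. Wellner. Empirical processes indexed by estimated functions. arXiv:0709.1013 (2007).

[Z] S. Zuyev. Stopping sets: Gamma-type results and hitting properties. *Adv. Appl. Probab.* 31 (1999).
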